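\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}\newcommand{\BB}{\mathbb B}\newcommand{\CC}{\mathbb C_\infty}
\newcommand{\bL}{\mathbf L}\newcommand{\bt}{\mathbf t}\newcommand{\mfp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\sG}{\mathsf G}\newcommand{\sS}{\mathsf S}
\newcommand{\ov}{\overline}\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
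\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pp}{pp}\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Twisted special $L$-values over Witt vectors]{On the algebraic independence of twisted special $L$-values over Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a Drinfeld module over $K=\FF_q(\theta)$ and $\rho$ an Artin representation over $\ov\FF_q$. Ye proved that $L(\varphi^\vee,\rho,k)$ is transcendental for $k\ge0$. This number is the initial coordinate of a canonical Witt vector. We show that, if $\varphi$ has rank at least two, all but finitely many of its coordinates are algebraically independent, except possibly when $k=0$ and $\varphi$ has full complex multiplication. The Witt vector is also defined for $p$-adic representations $\rho$. For Drinfeld modules without complex multiplication, we find all algebraic relations among these characteristic zero values as $\varphi$, $\rho$ and $k\geq 0$ vary.
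\end{abstract}
\maketitle

\section{Introduction}
Transcendence results for Goss $L$-values usually start from a formula in terms of logarithms. For Carlitz zeta values the formula is due to Anderson and Thakur \cite{AT90}. Yu \cite{Yu91} deduced their transcendence, and Chang and Yu \cite{CY07} found all their algebraic relations using the Galois theory of Papanikolas \cite{Pap08}. Dirichlet $L$-values at $1$ were treated by Lutes and Papanikolas \cite{LP13}. In higher rank one has the class formulas of Taelman \cite{Tae12}, Fang \cite{Fan15}, and Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT20}. With these, Gezmi\c s and Namoijam \cite{GN26} proved the transcendence of the $L$-values of a Drinfeld module over $\FF_q(\theta)$. Ye \cite{Ye26a,Ye26b} extended this to all twists by Artin representations over $\ov\FF_q$.

Ye's theorem gives one transcendental number for each twist. We show that this number begins an infinite sequence of essentially independent ones, and we allow twists by representations in characteristic zero.

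Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q(\!(1/\theta)\!)$, where $q$ is a power of $p$. Let $\CC$ be the completion of $\ov K_\infty$, and let $G_\infty\subset G_K$ be the absolute Galois groups of $K_\infty$ and $K$. We write $W$ for $p$-typical Witt vectors and $[x]$ for the Teichm\"uller lift.

Let $\varphi$ be a Drinfeld $\FF_q[t]$-module of rank $r$ over $K$, let $\rho:G_K\to\GL_n(\ov\FF_q)$ be an Artin representation, and let $k\ge0$. Let $S$ be a finite set of monic primes of $A$ containing the bad ones. For $\mfp\notin S$, let $\alpha_{i,\mfp}$ be the eigenvalues of $\Frob_\mfp$ on the dual Tate module of $\varphi$, and let $\beta_{j,\mfp}$ be those of $\rho(\Frob_\mfp)$. Define
\begin{equation}\label{eq:L}
\bL(\varphi^\vee,\rho,k)=\prod_{\mfp\notin S}\prod_{i,j}\bigl(1-[\alpha_{i,\mfp}\beta_{j,\mfp}\mfp^{-k}]\bigr)^{-1}=(L_0,L_1,L_2,\dots)\in W(\CC).
\end{equation}
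Then $L_0$ is the value $L_S(\varphi^\vee,\rho,k)$ of \cite{Ye26b}. By a \emph{$p$-adic representation} we mean a continuous $\rho:G_K\to\GL_n(\ov\QQ_p)$ ramified at finitely many places. Its image may be infinite. For such $\rho$ we define
\begin{equation}\label{eq:Lp}
\bL(\varphi^\vee,\rho,k)=\prod_{\mfp\notin S}\prod_{i}\det\bigl(1-[\alpha_{i,\mfp}\mfp^{-k}]\rho(\Frob_\mfp)\bigr)^{-1}\in\BB,
\end{equation}
where $\BB\supset\ov\QQ_p$ is an algebraic closure of $W(\CC)[1/p]$. For the Carlitz module $C$ and $\rho$ of finite image, $\bL(C^\vee,\rho,k-1)$ is the value at $k$ of the lifted Goss $L$-series of Cornelissen, Kontogeorgis and van der Zalm \cite{CKZ10}.

In each statement below, $\cP$ is the perfect closure of the field generated over $\ov K$ by the periods and quasi-periods of the Drinfeld modules involved. It contains the Carlitz period $\wt\pi$.

\begin{thm}\label{thm:A}
Let $\varphi$ be a Drinfeld module of rank $r$ over $K$, let $\rho:G_K\to\GL_n(\ov\FF_q)$ be an Artin representation, and let $k\ge0$.
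\begin{enumerate}
\item $L_0$ is transcendental over $K$.
\item Suppose that $r\ge2$. If $k=0$, suppose also that $\End_{\ov K}(\varphi)$ has rank less than $r$. Then there is $c\ge0$ such that $L_c,L_{c+1},\dots$ are algebraically independent over $\cP(L_0,\dots,L_{c-1})$.
\item If $r\ge2$, $k\ge1$ and $p\nmid n$, then $L_0,L_1,L_2,\dots$ are algebraically independent over $\cP$.
\end{enumerate}
\end{thm}

Part (1) is Ye's theorem, which our argument recovers. The constant in (2) cannot be dropped: for $\rho^{\oplus p^a}$ one has $L_1=\dots=L_a=0$.

Next we let $\varphi$, $\rho$ and $k$ vary. A Drinfeld module of rank one is a twist of $C$ by a character, so in rank one we only consider $C$. Call $(\varphi,\rho,k)$ \emph{critical} if $\varphi=C$ and $\rho(g)$ is the scalar $[g\wt\pi/\wt\pi]^{k+1}$ for all $g\in G_\infty$. For $\rho$ over $\ov\FF_q$, omit the brackets.

\begin{thm}\label{thm:B}
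Let $\varphi_1,\dots,\varphi_l$ be Drinfeld modules over $K$ with $\End_{\ov K}(\varphi_a)=\FF_q[t]$, pairwise non-isogenous over $\ov K$, each equal to $C$ or of rank at least two.
\begin{enumerate}
\item Let $(\varphi_a,\rho,k)$ run through the non-critical triples with $k\ge0$ and $\rho$ an irreducible $p$-adic representation, up to isomorphism. Then the values $\bL(\varphi_a^\vee,\rho,k)$ are algebraically independent over $W(\cP)[1/p]$. For a critical triple, $\bL(C^\vee,\rho,k)/[\wt\pi]^{(k+1)\dim\rho}$ is algebraic over $W(\ov K)[1/p]$.
\item Let $(\varphi_a,\rho,k)$ run through the non-critical triples with $\rho$ an irreducible Artin representation over $\ov\FF_q$, up to isomorphism, where $k\ge1$ if $\varphi_a\ne C$ and $p\nmid k+1$ if $\varphi_a=C$. Then all the coordinates $L_j(\varphi_a^\vee,\rho,k)$, $j\ge0$, are algebraically independent over $\cP$.
\end{enumerate}
\end{thm}

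Since $[\wt\pi]$ is transcendental over $W(\ov K)[1/p]$, part (1) determines all algebraic relations. In particular, the $p$-th power relations of characteristic $p$ do not lift, and neither do the equalities between $L$-values of congruent representations.

The method also applies to partial $L$-values in characteristic $p$. When $p$ divides the order of the Galois group, these cannot be recovered from twists by characters over $\ov\FF_q$.

\begin{cor}\label{cor:C}
Let $\varphi$ have rank at least two and $\End_{\ov K}(\varphi)=\FF_q[t]$. Let $E/K$ be a finite abelian extension, unramified at the primes outside $S$. Write $L_S(\varphi^\vee,s)=\sum_ab_\varphi(a)a^{-s}$. Then the numbers
$$\sum_{\Frob_a=h}b_\varphi(a)a^{-k},\qquad h\in\Gal(E/K),\quad k\ge1,$$
are algebraically independent over $\cP$.
\end{cor}

The proof has three steps. We first prove a determinant formula for $L$-values of Frobenius difference systems over $W_m$. In higher rank, the Teichm\"uller lifts of the $\alpha_{i,\mfp}$ need not be the eigenvalues of a lift of the $t$-motive. We therefore use an Adams operation, as Wan \cite{Wan00} does for unit root $L$-functions, to express $\bL$ modulo $p^m$ through several such determinants. Finally, we find enough elements in the Galois group of the resulting system. Roughly speaking, each $L$-value can be multiplied by $\det(1+x)$ without destroying any algebraic relation, for $x$ in the left ideal generated by the elements $g-1$ with $g\in G_\infty$.

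Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:det} proves the determinant formula. In Section \ref{sec:ind} we prove the results above and describe the cases left open.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
Let $\TT$ be the Tate algebra in $t$ over $\CC$. The twist $f\mapsto f^{(1)}$ raises coefficients to the $q$-th power. The twist and $G_\infty$ act on $\TT$, and on Witt vectors coordinatewise.

The letter $\cO$ denotes a commutative $W(\FF_q)$-algebra that is free of finite rank. We put $W_\cO=\cO\otimes_{W(\FF_q)}W$ and $W_{\cO,m}=\cO\otimes_{W(\FF_q)}W_m$, with $\cO$-linear twisting. The \emph{coordinates} of an element are the Witt coordinates of its coefficients in a fixed basis of $\cO$.

A tuple $y'$ is a \emph{specialization} of $y$ over a subfield of $\CC$ if every polynomial over that field which vanishes at the coordinates of $y$ vanishes at those of $y'$. This relation is preserved by morphisms defined over the field. If the field is perfect, it is also preserved by twisting and untwisting.

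For a square matrix $Y$ over $\CC$ with eigenvalues $y_i$, put $\Br(Y)=\sum_i[y_i]$. Its coordinates are polynomials in the entries of $Y$.

\subsection{Lifted $L$-series}\label{ss:L}
Since $|\alpha_{i,\mfp}|=|\mfp|^{-1/r}$, the product \eqref{eq:Lp} converges coordinatewise to a unit of $W_\cO(\CC)$ for every $\rho:G_K\to\GL_n(\cO)$ that is continuous and unramified at the primes outside $S$. Enlarging $S$ multiplies it by a unit of $W_\cO(\ov K)$, which affects none of our statements.

A $p$-adic representation can be realized over the ring of integers $\cO$ of a finite extension of $W(\FF_q)[1/p]$. The image of $W_\cO(\CC)$ in $\BB$ is then a direct factor. It is free over $W(\CC)$ with a basis containing $1$, and the projection is given in coordinates by polynomials over $\ov\FF_q$. So specializations over $\ov K$ or $\cP$ pass to this image.

For $\rho$ over $\ov\FF_q$, the function $h\mapsto\Br\rho(h)$ is a virtual character $\sum_im_i\tr\rho_i$ of a finite group \cite[\S18.4]{Ser77}. Comparing Euler factors gives
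\begin{equation}\label{eq:brauer}
\bL(\varphi^\vee,\rho,k)=\prod_i\bL(\varphi^\vee,\rho_i,k)^{m_i}.
\end{equation}

\subsection{Frobenius difference equations}
Let $\Phi\in\Mat_D(K[t])$ be invertible over $K[t,1/(t-\theta)]$, and let $\Psi\in\GL_D(\TT)$ satisfy $\Psi^{(1)}=\Phi\Psi$. Let $Z$ and $Z^\circ$ be the Zariski closures of $\Psi$ in $\GL_D$ over $K^{\rm perf}(t)$ and over $\ov K(t)$.

\begin{thm}[Anderson--Brownawell--Papanikolas, Papanikolas]\label{thm:pap}
\mbox{}
\begin{enumerate}
\item There is an algebraic group $\Gamma\subset\GL_D$ over $\FF_q(t)$, with smooth identity component $\Gamma^\circ$, such that $Z$ and $Z^\circ$ are right torsors under $\Gamma$ and $\Gamma^\circ$.
\item The matrix $\Psi^{-1}$ is entire, $\Psi^{(1)}$ is regular and invertible at $t=\theta$, and $\ov K(\Psi^{(1)}(\theta))$ has transcendence degree $\dim\Gamma^\circ$ over $\ov K$.
\end{enumerate}
\end{thm}

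For (1), apply \cite[Theorems 4.2.11, 4.3.1]{Pap08} to the two base fields. For (2), apply \cite[Proposition 3.1.3]{ABP04} and \cite[Theorem 1.1.7]{Pap08}, in the form \cite[Theorem 1.2]{Cha09}, to the inverse transpose of $\Psi^{(1)}$.

We identify $\Gamma$ with its group of $\CC$-points via $t\mapsto\theta$. Its Zariski closure $\ov\Gamma$ in $\Mat_D(\CC)$ is a monoid. For $g\in G_\infty$ we have $g\Psi=\Psi\wh g$ with $\wh g\in\Gamma(\FF_q(t))$. Let $\Omega$ be an algebraic closure of $\CC(\!(t-\theta)\!)$.

\begin{lem}\label{lem:spec}
\mbox{}
\begin{enumerate}
\item For $\gamma\in\Gamma^\circ$, the matrix $\Psi^{(1)}(\theta)\gamma$ is a specialization of $\Psi^{(1)}(\theta)$ over $\ov K$.
\item There is $P\in Z^\circ(\Omega)$ with $P$ and $P^{-1}$ integral. If $P(\theta)$ is its reduction, then $\varepsilon:=\Psi^{-1}(\theta)P(\theta)$ lies in the closure of $\Gamma^\circ$.
\end{enumerate}
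\end{lem}
\begin{proof}
(1) The ring $\ov K[t]_{(t-\theta)}$ contains $\FF_q(t)$. The closure of $\Psi^{(1)}$ in $\GL_D$ over this ring is flat and stable under $\Gamma^\circ$. Its special fibre has dimension at most $\dim\Gamma^\circ$ and contains $\Psi^{(1)}(\theta)$. By Theorem \ref{thm:pap}(2), the $\ov K$-closure of this point is an irreducible component of the fibre. Hence it is stable under the connected group $\Gamma^\circ$.

(2) Take a point $P'$ of $Z^\circ$ over $\ov{K(t)}$, and extend the twist to an automorphism of this field. For large $s$, the matrix $\Phi^{(s-1)}\cdots\Phi^{(1)}\Phi P'$ is integral and invertible above $t=\theta^{q^s}$, and it lies in $(Z^\circ)^{(s)}$. Let $P$ be its $(-s)$-th twist. Then $\Psi^{-1}P\in\Gamma^\circ(\Omega)$ is integral, so its reduction satisfies the equations of the closure of $\Gamma^\circ$.
\end{proof}

All of this applies to matrices over $W_{\cO,m}$, in terms of their coordinates. Indeed, forget the $\cO$-structure and give the $i$-th Witt coordinate the weight $p^i$. The monoid $\Mat_D(W_m)$ acts linearly on the polynomial functions on $W_m^D$ of weight at most $p^{m-1}$. The matrix of this action has all the coordinates among its entries. So we get a closed embedding of monoid schemes $\Mat_D(W_m)\to\Mat_{D'}$ over $\FF_p$, which preserves and reflects invertibility.

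\subsection{Galois groups of Drinfeld modules}\label{ss:dr}
For $\varphi_t=\theta+a_1\tau+\dots+a_r\tau^r$, put
\begin{equation}\label{eq:theta}
\Theta_\varphi=\diag\bigl((t-\theta)^{-1},1,\dots,1\bigr)
\begin{pmatrix}a_1\ \cdots\ a_{r-1}&a_r\\ I_{r-1}&0\end{pmatrix}.
\end{equation}
Let $\omega_1,\dots,\omega_r$ be a basis of the period lattice $\Lambda\subset K_\infty^{\rm sep}$. Put $f_j=\sum_{i\geq0}\exp_\varphi(\omega_j/\theta^{i+1})t^i$ and $\Upsilon=(f_j^{(i-1)})_{i,j}$. We recall the following from \cite[\S3]{CP12}.

We have $\Upsilon\in\GL_r(\TT)$ and $\Upsilon=\Theta_\varphi\Upsilon^{(1)}$. The field $\ov K(\Upsilon^{(1)}(\theta))$ is generated by the periods and quasi-periods. The group $G_K$ acts on $\Upsilon$ through the $t$-adic Tate module. Consequently, for almost all $\mfp$, the reduction modulo $\mfp$ of $\Theta_\varphi\Theta_\varphi^{(1)}\cdots\Theta_\varphi^{(\deg\mfp-1)}$ has eigenvalues $\alpha_{i,\mfp}$, once $t$ is renamed $\theta$.

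Put $V=\Lambda\otimes_A\CC$. The field $\cF=\End_{\ov K}(\varphi)\otimes K$ lies in $K^{\rm sep}$, so $V=\bigoplus_\iota V_\iota$, where $\iota$ runs through the $K$-embeddings of $\cF$. By the theorem of Chang and Papanikolas, the group $\Gamma^\circ$ of $\Upsilon$ is the centralizer $\prod_\iota\GL(V_\iota)$ of $\cF$.

The group $G_\infty$ acts on $V$ through $\Lambda$ and permutes the $V_\iota$. As $f_j$ has residue $-\omega_j$ at $\theta$, the image of $\Upsilon^{-1}(\theta)$ is the hyperplane $H=\ker(V\to\CC)$. It contains $V_\iota$ for $\iota\neq\mathrm{id}$.

Choose $\mu$ with $\mu^{q-1}=(-1)^{r-1}a_r$, and put $\kappa(h)=h\mu/\mu$ for $h\in G_K$. The unit $\mu\det\Upsilon$ of $\TT$ solves $y^{(1)}=(t-\theta)y$. So, up to $\FF_q^\times$, it does not depend on $\varphi$.

\begin{lem}\label{lem:g}
If $r\ge2$, some $g\in G_\infty$ satisfies $gH\ne H$. If $[\cF:K]<r$, we can choose $g$ fixing $\cF$ pointwise.
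\end{lem}
\begin{proof}
If $gH=H$, then $g$ acts on $\Lambda$ as multiplication by an element of $\CC$, so it fixes all $\omega_j/\omega_1$. These $r$ ratios are linearly independent over $K_\infty$. So they do not all lie in an extension of degree less than $r$. Apply this to $K_\infty$ and to $\cF K_\infty$.
\end{proof}

The next lemma is a Goursat argument; see \cite{DF26,MN26} for related results. From now on an index $a$ refers to $\varphi_a$.

\begin{lem}\label{lem:goursat}
For $\varphi_1,\dots,\varphi_l$ as in Theorem \ref{thm:B}, the group $\Gamma^\circ$ of $\bigoplus_a\Upsilon_a$ consists of all $(\gamma_a)\in\prod_a\GL(V_a)$ with $\det\gamma_1=\dots=\det\gamma_l$.
\end{lem}
\begin{proof}
The determinants agree on $\Gamma^\circ$, and $\Gamma^\circ$ maps onto each $\GL(V_a)$. So it is reductive. If $r_a\ge2$, exactly one almost simple factor of its derived group acts non-trivially on $V_a$. It suffices to show that these factors are distinct.

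Suppose that $a\ne b$ give the same factor. Then $r_a=r_b=r$, and the simply connected cover $\SL_r$ of this factor acts on $V_a$ and $V_b$ by Frobenius twists of the standard representation or its dual. The element $\Psi^{-1}P\in\Gamma^\circ(\Omega)$ from Lemma \ref{lem:spec} has elementary divisors $(t-\theta,1,\dots,1)$ on both. By the Cartan decomposition, some rational cocharacter has weights $(1,0,\dots,0)$ on both. Comparing differences of weights shows that the two Frobenius twists agree and, if $r>2$, that the two representations are not dual. So $V_a\cong V_b$ for the derived group.

The connected centre acts on $V_a$ and $V_b$ by characters with equal $r$-th powers, hence by equal characters. Thus $V_a\cong V_b$ for $\Gamma^\circ$, over $\CC$ and therefore over $\FF_q(t)$. By Tannakian duality \cite[Theorem 4.5.10]{Pap08}, the two $t$-motives are isogenous over $\ov K$. Then so are $\varphi_a$ and $\varphi_b$, a contradiction.
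\end{proof}

\section{A determinant formula over Witt vectors}\label{sec:det}
\subsection{Systems}
Fix $m\ge1$ and a power $Q$ of $q$. Let $\bt$ and $u$ be variables, and put
$$R=\cO/p^m,\qquad f=u^Q-u,\qquad B_0=R[u,1/f],\qquad z=\bt-u.$$
Let $\sigma$ be the $R[\bt]$-linear substitution $u\mapsto u^q$. Let $\cR$ be the localization of $R[\bt]$ at the monic polynomials. It is Artinian, and $\cR_\infty=R(\!(1/\bt)\!)$ is faithfully flat over it. We map $\cR_\infty$ to $W_{\cO,m}(K_\infty)$ by $\bt\mapsto[\theta]$.

Put $\cD^+=R[\![1/u,\bt/u]\!]$ and $\cD=\cD^+[u]$, so that $\cD\supset B_0[\bt,1/z]$. The substitution $\bt\mapsto[t]$, $u\mapsto[\theta]$ maps $\cD$ to the $G_\infty$-invariants of $W_{\cO,m}(\TT)$, and it turns $\sigma$ into the twist. Elements of $\sigma\cD$ converge for $|u|\ge|\bt|$, so they have Taylor expansions in $\cR_\infty[\![z]\!]$. Evaluation at $z=0$ corresponds to evaluation at $t=\theta$.

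For a matrix $\Theta$, write $\Theta_{[s]}=\Theta\cdot\sigma\Theta\cdots\sigma^{s-1}\Theta$.

\begin{Def}
A \emph{system} is a matrix $\Theta\in\GL_d(B_0[\bt,1/z])$ such that $\Phi=\Theta^{-1}$ has entries in $B_0[\bt]$ and the following hold.
\begin{enumerate}
\item[(S1)] Expanded in powers of $1/\bt$, the matrix $\Theta$ has entries in $B_0[\![1/\bt]\!]$, and some $\Theta_{[s]}$ vanishes modulo $1/\bt$.
\item[(S2)] There are integers $e_1,\dots,e_d\ge0$ such that, for all $s\ge1$,
$$\Theta_{[s]}\in\GL_d(\cR[\![z]\!])\cdot\diag(z^{-e_1},\dots,z^{-e_d})\cdot\GL_d(\cR).$$
\end{enumerate}
\end{Def}

Let $d'$ be the number of non-zero $e_j$. The cokernel of $\Phi|_{z=0}$ is free of rank $d'$; let $\pi:\cR^d\to\cR^{d'}$ be the projection onto it. For $\mfp\nmid\theta^Q-\theta$ choose a root $x_\mfp\in\ov\FF_q$, and put
$$L(\Theta,T)=\prod_\mfp\det\bigl(1-T^{\deg\mfp}\,\Theta_{[\deg\mfp]}|_{u=[x_\mfp]}\bigr)^{-1}.$$
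By (S1), this is a unit of $R[T][\![1/\bt]\!]$. Let $L(\Theta)\in W_{\cO,m}(K_\infty)$ be the image of $L(\Theta,1)$.

\begin{thm}\label{thm:det}
There are a unit $c$ of $W_{\cO,m}(K)$ and a matrix $F\in\Mat_{d\times d'}(\cD)$, with $\eta=\Phi F-\sigma F$ defined over $B_0[\bt]$, such that
$$L(\Theta)=c\cdot\det\bigl(\pi\cdot(\Phi F)(\theta)\bigr).$$
If $d'=d$ and $\Psi\in\GL_d(\cD)$ satisfies $\sigma\Psi=\Phi\Psi$, one can take $F=\Psi$.
\end{thm}

The proof adapts the trace formula methods of Dwork \cite{Dwo60}, Anderson \cite{And00}, Lafforgue \cite{Laf09} and Taelman \cite{Tae12}.

\begin{proof}
\emph{Step 1: the trace formula.} For an $R$-algebra $R'$, put $B=R'[u,1/f]$ and embed it diagonally in
$$\wh B=\wh{R'[u]}[1/f]\times R'(\!(1/u)\!),$$
where the first completion is $f$-adic. Write $h_\infty$ for the second component of $h\in\wh B^d$. For $M\ge0$ we have $\wh B^d=B^d\oplus\cH_M\oplus\cN_M$, where
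$$\cH_M=\bigl(R'[u]_{\deg<QM}\times\langle u^{-1},\dots,u^{-M}\rangle\bigr)^d,\quad
\cN_M=\bigl(f^M\wh{R'[u]}\times u^{-M-1}R'[\![1/u]\!]\bigr)^d.$$
Let $\pr_M$ be the projection to $\cH_M$. Since $\sigma f\equiv f^q$ modulo $p$, we have $\sigma\cN_M\subset\cN_{q(M-m)}$ for $M\geq m$. Hence $Y\sigma^s\cN_M\subset\cN_{M+1}$ for large $M$, for any matrix $Y$ over $\wh B$ and $s\geq1$. If $Y$ is defined over $B$, then $Y\sigma^s$ acts on $\wh B^d/(B^d+\cN_M)$. Its trace and $\det(1-TY\sigma^s)$ there are independent of large $M$.

For $d=1$ and $b\in B$, we claim that
\begin{equation}\label{eq:trace}
\tr(b\sigma^s)=\frac1{q^s-1}\sum_{x\in\FF_{q^s},\ f(x)\ne0}b([x]).
\end{equation}
Both sides vanish on the ideal $(u^{q^s}-u)B$, because $b(u^{q^s}-u)\sigma^s$ is the commutator of $b\sigma^s$ and $u$. Modulo this ideal, $f$ is a unit of finite order. So we may assume $b\in f^mR'[u]$. Then $b\sigma^s$ preserves the exact sequence
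$$0\to\wh{R'[u]}\to\wh B/B\to R'(\!(1/u)\!)/R'[u]\to0.$$
It strictly raises the $f$-adic filtration of the first term. On the last term, $u^j\sigma^s$ with $j\ge1$ has trace $1$ if $(q^s-1)\mid j$, and trace $0$ otherwise. This proves \eqref{eq:trace}.

Let $\tau'$ be $\Theta\sigma$ with $\Theta$ expanded in powers of $1/\bt$. Taking $R'=R[1/\bt]/(\bt^{-j})$ for all $j$, we see that the following limit exists in $R[T][\![1/\bt]\!]$. We claim that
$$\Delta(T):=\lim_M\det(1-T\pr_M\tau'\mid\cH_M)=\prod_{i\ge0}L(\Theta,q^iT).$$
By \eqref{eq:trace}, both sides have the same logarithmic derivative. This holds for every matrix over $B$ and every $m$. Lift $\Theta$ modulo $\bt^{-j}$ to coefficients in $\cO$ and let $m\to\infty$. Over the resulting torsion-free ring the logarithmic derivative determines the series, and the claim follows by reduction.

The product of the $L(\Theta,q^i)$ over $i\ge1$ has only finitely many non-trivial Euler factors, so it lies in $\cR^\times$. Thus $\Delta(1)\in\cR^\times L(\Theta,1)$, and $\Delta(1)$ is a unit.

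\emph{Step 2: reduction to a finite determinant.} Now take $R'=\cR$. Then $z$ is a unit of $\wh B$, so $\tau=\Theta\sigma$ acts on $\wh B^d$. Write $\pp$ for the polar part at $z=0$, and put $\cQ=\pp(\Theta B^d)$. This is a free $\cR$-module of finite rank by (S2), and $\Theta B^d=B^d\oplus\cQ$. For $h\in\cH_M$ we have
$$\pr_M\tau'h=\pr_M\bigl(\tau h-\pp(\tau h_\infty)\bigr).$$
To see this, subtract from $\Theta\sigma h$ the diagonally embedded rational function $\Theta\sigma h_\infty$, whose expansion in $1/\bt$ has coefficients in $B_0^d$. What remains lies in the first factor of $\wh B^d$, where the two expansions of $1/z$ agree. By the Schur complement formula, $\det(1-\pr_M\tau')$ is the determinant of the endomorphism
\begin{equation}\label{eq:DM}
(h,y)\longmapsto\bigl(\pr_M(h-\tau h+y),\ y-\pp(\tau h_\infty)\bigr)\quad\text{of }\cH_M\oplus\cQ.
\end{equation}

Fix $M_0$ with $\tau\cN_M\subset\cN_{M+1}$ for all $M\ge M_0$, and put
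$$X=\{(h,y)\in\cN_0\oplus\cQ:\ h-\tau h+y\in B^d\oplus\cH_{M_0}\}.$$
As $1-\tau$ is bijective on $\cN_{M_0}$, the projection $X\to\cH_{M_0}\oplus\cQ$ is an isomorphism. For $x=(h,y)\in X$, put
$$a(x)=\pr_{M_0}(h-\tau h+y),\qquad F_x=h_\infty,\qquad\xi_x=F_x-\tau F_x\in-y+B^d.$$
Then $F_x\in\cR\cD^d$. Indeed, a sufficiently late tail of $F_x$ equals $\sum_i\tau^i\xi'$, where $\xi'$ is an $\cR$-combination of elements of $u^{-M}(\cD^+)^d$. For large $M$, the operator $\tau$ maps this set into $u^{-M-1}(\cD^+)^d$.

The map \eqref{eq:DM} sends the truncations $(\pr_Mh,y)$ of elements of $X$ into $\cH_{M_0}\oplus\cQ$. Its diagonal block on the complement $\cH_M\cap\cN_{M_0}$ is unipotent. Also $y-\pp(\tau F_x)=-\pp F_x$. Letting $M\to\infty$, we obtain
$$\Delta(1)=\pm\det\bigl(x\mapsto(a(x),\pp F_x)\bigr).$$

\emph{Step 3: removing the rational part.} Choose $s$ so large that $u^{q^s}\equiv\bt^{q^s}$ modulo $z^{\max e_j}$. Then
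\begin{equation}\label{eq:pp}
\pp F_x=\pp(\xi_x+\tau\xi_x+\dots+\tau^{s-1}\xi_x)+\pp\bigl(\Theta_{[s]}\cdot(\sigma^sF_x)|_{z=0}\bigr).
\end{equation}
By (S2), $\cQ'=\pp(\Theta_{[s]}\cR^d)$ is a direct summand of $\cQ$. Moreover $y\mapsto\pi(\Phi y)|_{z=0}$ maps $\cQ'$ isomorphically onto $\cR^{d'}$, because $\Phi\Theta_{[s]}$ is invertible at $z=0$.

By \eqref{eq:pp}, the map $x\mapsto(a(x),\pp F_x\bmod\cQ')$ is defined over $\cR$. It is surjective, since $\Delta(1)$ is a unit. So its kernel $X'$ is a free direct summand of rank $d'$, and
$$\Delta(1)\in\cR^\times\cdot\det\bigl(X'\ni x\mapsto\pi(\Phi F_x)|_{z=0}\bigr).$$
Let the columns of $F$ be the $F_x$ for a basis of $X'$, multiplied by a monic polynomial in $\bt$ to clear denominators. This proves the first assertion.

For the second, let $\psi$ be a column of $\Psi$. Write $(0,\psi)=h+b$ in $\wh B^d$, with $h\in\cN_0$ and $b\in B^d$. Then $x=(h,-\pp\tau b)$ lies in $X$, with $a(x)=0$ and $F_x=\psi-b$. Since $\psi=\Theta_{[s]}\sigma^s\psi$, we have $x\in X'$. As $\Phi|_{z=0}=0$, we get $(\Phi F_x)|_{z=0}=\sigma\psi|_{z=0}$. The matrix $\sigma\Psi|_{z=0}$ is invertible, so these $d$ elements form a basis of $X'$, and the assertion follows.
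\end{proof}

\subsection{The systems attached to $(\varphi,\rho,k)$}\label{ss:sys}
Let $\rho:G_K\to\GL_n(R)$ be continuous. Choose $Q$ so that $\theta^Q-\theta$ is divisible by the primes where $\rho$ ramifies, where some $a_i$ has a pole, or where $a_r$ vanishes. Let $S$ be the set of all its prime divisors.

By Katz \cite[Proposition 4.1.1]{Kat73}, unit Frobenius modules over a flat $W_m(\FF_q)$-algebra with a Frobenius lift and normal integral special fibre correspond to representations of its fundamental group. Projective $B_0$-modules of constant rank are free. So there are $\Theta_\rho\in\GL_n(B_0)$ and $\Psi_\rho\in\GL_n(W_{\cO,m}(K^{\rm sep}))$ with
$$\Psi_\rho=\Theta_\rho\Psi_\rho^{(1)},\qquad h\Psi_\rho=\Psi_\rho\,\rho^\vee(h)\quad(h\in G_K).$$
The value of $(\Theta_\rho)_{[\deg\mfp]}$ at $[x_\mfp]$ is conjugate to the transpose of $\rho(\Frob_\mfp)$.

Lift the $a_i$ to $\wt a_i\in W_m(\FF_q)[u,1/f]$, and define $\wt\Theta_\varphi$ by \eqref{eq:theta} with $\wt a_i$ and $z$. The map $y\mapsto y^{(1)}-y$ is surjective on $\TT$ and on $K^{\rm sep}$. Solving for one Witt coordinate at a time, we lift $\Upsilon$ and $\mu$ to $\wt\Upsilon\in\GL_r(W_m(\TT))$ and $\wt\mu\in W_m(K^{\rm sep})^\times$ with
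$$\wt\Upsilon=\wt\Theta_\varphi\wt\Upsilon^{(1)},\qquad\wt\mu^{(1)}=(-1)^{r-1}\wt a_r\wt\mu.$$

Choose $N=q^e$ such that
\begin{equation}\label{eq:N}
\det(1-TY^N)=\prod_i(1-T[y_i]^N)
\end{equation}
for all $Y\in\Mat_r(W_m(\CC))$, where the $y_i$ are the eigenvalues of $Y$ modulo $p$. Every large $e$ works: the eigenvalues of a lift of $Y$ differ from the $[y_i]$ by elements of $p$-adic valuation at least $1/r$. If $m=1$, we take $N=1$.

For $1\le j\le\min(r,N)$, put $\sS_j=\wedge^j\otimes\mathrm{Sym}^{N-j}$ and $n_j=(-1)^{j-1}j$. Newton's identity says that $\sum_jn_j\sS_j$ is the $N$-th Adams operation. Define
$$\Theta^j=\sS_j(z^{-k}\wt\Theta_\varphi)\otimes\Theta_\rho,\qquad
\Psi^j=\sS_j\bigl((\wt\mu\det\wt\Upsilon)^k\wt\Upsilon\bigr)\otimes\Psi_\rho,$$
where $j$ is an upper index. Then $\Psi^j=\Theta^j(\Psi^j)^{(1)}$.

\begin{prop}\label{prop:adams}
Each $\Theta^j$ is a system with $d'\ge1$, and
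$$\bL(\varphi^\vee,\rho,k)^{(e)}\equiv\prod_jL(\Theta^j)^{n_j}\pmod{p^m}.$$
If $k\ge1$ or $r=1$, then $(\Theta^j)^{-1}$ vanishes at $z=0$.
\end{prop}
\begin{proof}
Modulo $1/\bt$, the matrix $\wt\Theta_\varphi$ is strictly lower triangular, which gives (S1). Put $J=\diag(z^{-1},1,\dots,1)$. Then $(\wt\Theta_\varphi)_{[s]}=JY'Y_0$ with $Y_0\in\GL_r(\cR)$ and $Y'\equiv1$ modulo $z$. Since $JY'J^{-1}\in\GL_r(\cR[\![z]\!])$, we get (S2). Both conditions pass to $\Theta^j$, because $\sS_j$ is multiplicative, is homogeneous of positive degree, and preserves diagonal matrices. The assertions on $d'$ and on $z=0$ follow from the diagonal form. The congruence holds for each Euler factor, by Newton's identity and \eqref{eq:N}.
\end{proof}

\section{Algebraic independence of the lifted values}\label{sec:ind}
Fix Drinfeld modules $\varphi_1,\dots,\varphi_l$ over $K$. We are in one of two cases: (I) they are as in Theorem \ref{thm:B}; (II) $l=1$ and $\varphi_1$ is arbitrary. Fix finitely many triples $(\varphi_{a(i)},\rho_i,k_i)$ with coefficients in $\cO$, and call their values $\bL_i$. The \emph{type} of the $i$-th triple is $(a(i),k_i)$.

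\subsection{Some lemmas}
Let $\sG^\circ\subset\prod_a\GL(V_a)$ be the group $\Gamma^\circ$ of $\bigoplus_a\Upsilon_a$, described in \S\ref{ss:dr}. Define $\sG\subset\prod_a\GL(V_a)\times G_K$ as follows. In case (I), it consists of all $(\gamma,h)$ for which $\kappa_a(h)\det\gamma_a$ is independent of $a$. In case (II), it is generated by $\sG^\circ\times1$ and the diagonal copy of $G_\infty$. In both cases it contains $\sG^\circ$ and $G_\infty$.

Fix $m$ and apply \S\ref{ss:sys} to all triples, with common $Q$ and $N$. This gives systems $\Theta^\alpha$ indexed by pairs $\alpha=(i,j)$, and Theorem \ref{thm:det} gives matrices $F^\alpha$. Let $\wh\Psi$ be the block diagonal matrix with blocks
$$\wt\Upsilon_a,\qquad\wt\mu_a,\qquad\Psi_{\rho_i},\qquad\begin{pmatrix}\Psi^\alpha&F^\alpha\\0&1\end{pmatrix}.$$
Twisting multiplies the last block on the left by $\left(\begin{smallmatrix}\Phi^\alpha&-\eta^\alpha\\0&1\end{smallmatrix}\right)$, so Theorem \ref{thm:pap} applies. From now on, $\Gamma$, $\wh g$ and $\varepsilon$ refer to $\wh\Psi$.

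The shape of $\wh\Psi$ defines a closed submonoid over $\FF_q$. So each element of $\ov\Gamma$ has blocks $\wt\gamma_a$, $\wt\kappa_a$, $\varrho_i$ and $\left(\begin{smallmatrix}\gamma^\alpha&c^\alpha\\0&1\end{smallmatrix}\right)$, with
\begin{equation}\label{eq:shape}
\gamma^\alpha=\sS_j\bigl((\wt\kappa_a\det\wt\gamma_a)^{k_i}\wt\gamma_a\bigr)\otimes\varrho_i,\qquad a=a(i).
\end{equation}
On the closure of $\Gamma^\circ$ we have $\wt\kappa_a=1$ and $\varrho_i=1$. We say that the element \emph{lifts} $(\gamma,h)\in\prod_a\End(V_a)\times G_K$ if $\wt\gamma_a\equiv\gamma_a$ and $\wt\kappa_a\equiv\kappa_a(h)$ modulo $p$, and $\varrho_i=\rho_i^\vee(h)$.

\begin{lem}\label{lem:lift}
Every element of $\sG$ lifts to $\Gamma$, and every element of $\sG^\circ$ lifts to $\Gamma^\circ$.
\end{lem}
\begin{proof}
The projection of $Z^\circ$ to the closure of $\bigoplus_a\Upsilon_a$ is dominant, so $\Gamma^\circ\to\sG^\circ$ is surjective. The element $\wh g$ lifts $g\in G_\infty$. In case (I), let $h\in G_K$. The conjugate $hZ^\circ$ lies in $Z$, so some element of $\Gamma$ lifts a pair $(\gamma,h)$. This pair lies in $\sG$, because the $\mu_a\det\Upsilon_a$ agree up to $\FF_q^\times$. All other pairs in $\sG$ over $h$ differ from it by $\sG^\circ$.
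\end{proof}

The next lemma is needed only for $k=0$. Let $\varphi$ satisfy $[\cF:K]<r$, and take $g$ as in Lemma \ref{lem:g}, fixing $\cF$. Choose coordinates $\ell_1,\dots,\ell_r$ on $V$, adapted to $\bigoplus V_\iota$, with $H=\ker\ell_1$ and $gH=\ker\ell_2$. Let $\epsilon_1$ and $\epsilon_2$ be the idempotents that set the first and the second coordinate to zero. In the monoid ring of $\End(V)$, put
\begin{equation}\label{eq:y}
\upsilon=(1-\epsilon_1)(1-\epsilon_2),
\end{equation}
and extend $\Br$ to this ring by $\ZZ$-linearity.

\begin{lem}\label{lem:two}
The functions $\gamma\mapsto\Br(\gamma\upsilon)$ and $\gamma\mapsto\Br(\gamma\upsilon g)$, on the elements of rank one in $\End(V_{\rm id})$, are linearly independent over $\BB$.
\end{lem}
\begin{proof}
Put $\Xi(x,y)=[x]+[y]-[x+y]$. Its Witt coordinates of index $1$ and $2$ are $-x^{p-1}y$ and $-x^{p^2-1}y$ modulo $y^2$. So $\Xi\ne0$, and only finitely many $(b_1,b_2)$ satisfy $\Xi(b_1x,b_2y)=\Xi(x,y)$ identically.

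For $\gamma=v\otimes(\lambda_1\ell_1+\lambda_2\ell_2)$ with $v\in V_{\rm id}$, we have
$$\Br(\gamma\upsilon)=-\Xi\bigl(\lambda_1\ell_1(v),\lambda_2\ell_2(v)\bigr),\qquad
\Br(\gamma\upsilon g)=-\Xi\bigl(\lambda_1\ell_1(gv),\lambda_2\ell_2(gv)\bigr).$$
If these were proportional, $\ell_1(gv)/\ell_1(v)$ would take finitely many values on a dense open subset of $V_{\rm id}$. It would then be constant, giving $gH=H$.
\end{proof}

\subsection{Specializations of $L$-values}
The monoid ring $\ZZ[\ov\Gamma]$ acts through the linear parts \eqref{eq:shape}; write $x^\alpha$ for the matrix of $x$. The following is the key step. The use of a central element is familiar from Kummer theory; compare \cite{Har11}. The use of $\varepsilon$ is related to Chang's evaluation at $t=\theta^{q^s}$ in \cite{Cha14}.

\begin{prop}\label{prop:key}
\mbox{}
\begin{enumerate}
\item Let $x\in\sum_{g\in G_\infty}\ZZ[\ov\Gamma](\wh g-1)$ satisfy $x^\alpha\varepsilon^\alpha=0$ for all $\alpha$. Then $\bigl(L(\Theta^\alpha)\det(1+x^\alpha)\bigr)_\alpha$ is a specialization of $(L(\Theta^\alpha))_\alpha$ over $\cP$.
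\item For each $\alpha$ there is $\zeta\in\ov\FF_q^\times$, $\zeta\ne1$, such that $[\zeta]L(\Theta^\alpha)$ is a specialization of $L(\Theta^\alpha)$ over $\ov K$.
\end{enumerate}
\end{prop}
\begin{proof}
We suppress $\alpha$ where possible. Put
$$\cG=(\Psi^{-1}F)(\theta)=\Psi^{(1)}(\theta)^{-1}(\Phi F)(\theta),\qquad\pi'=\pi\Psi^{(1)}(\theta).$$
Theorem \ref{thm:det} reads $L(\Theta)=c\det(\pi'\cG)$. The map $\pi'$ is surjective, with kernel $\im\Psi^{-1}(\theta)=\im\varepsilon^\alpha$. We have $(\Phi F)(\theta)=\eta(\theta)+F^{(1)}(\theta)$, and $\eta(\theta)$ is algebraic. So, by Lemma \ref{lem:spec}(1), an element of $\Gamma^\circ$ gives the simultaneous specialization
\begin{equation}\label{eq:move}
L(\Theta^\alpha)\longmapsto c\det\bigl(\pi'(\cG+c^\alpha)\bigr)
\end{equation}
over $\ov K$. If all $\wt\gamma_a=1$, it fixes the $\Upsilon_a^{(1)}(\theta)$, so it is a specialization over $\cP$.

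The monoid $\ov\Gamma$ acts on $\bigoplus_\alpha\Mat_{d\times d'}(W_{\cO,m}(\CC))$ by the affine maps $\gamma*y=(\gamma^\alpha y^\alpha+c^\alpha)_\alpha$. Let $U$ be the group of elements of $\Gamma^\circ$ with all $\wt\gamma_a=1$. We view it as a closed group of translations. It is normal in $\Gamma$, so it is stable under the linear action of $\Gamma$, and hence of $\ZZ[\ov\Gamma]$.

By \S\ref{ss:dr}, for each large prime there is an element of that order in $\sG^\circ$ which is a non-trivial scalar on every $V_a$. Elements of the kernel of $\Gamma^\circ\to\sG^\circ$ have $p$-power order. So there is a lift $w\in\Gamma^\circ$ of the same order, and its blocks $\wt\gamma_a$ are Teichm\"uller scalars. Thus $w^\alpha=[\zeta_\alpha]$ with $\zeta_\alpha^{d'}\ne1$. The operator $(w^\alpha-1)_\alpha$ is invertible of finite order, so its inverse preserves $U$.

Let $y_0$ be the fixed point of $w$. For $\gamma\in\Gamma$, the commutator of $w$ and $\gamma$ lies in $U$. Hence
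$$(w-1)(\gamma*y_0-y_0)=w*\gamma*y_0-\gamma*w*y_0\in U.$$
So the closed set $y_0+U$ is stable under $\Gamma$, and therefore under $\ov\Gamma$. In particular, it contains $y_1=\varepsilon*y_0$. Since $\varepsilon=\wh\Psi^{-1}(\theta)P(\theta)$, and the $\alpha$-block of $\wh\Psi^{-1}(\theta)$ has upper row $(\Psi^{-1}(\theta),\ -\cG)$, we have
\begin{equation}\label{eq:y1}
y_1^\alpha\equiv-\cG\pmod{\im\varepsilon^\alpha}\quad\text{column by column}.
\end{equation}

The group $G_\infty$ fixes $F$, so $\wh g$ has no translation part. Thus $(\wh g-1)y_1\in U$, and so $xy_1\in U$. By \eqref{eq:y1} and the hypothesis, $x\cG=-xy_1\in U$. For this element, \eqref{eq:move} gives $c\det(\pi'(1+x)\cG)$. As $x^\alpha$ kills $\ker\pi'$, this equals $L(\Theta^\alpha)\det(1+x^\alpha)$, proving (1).

For (2), conjugate $w$ by $y_1-y_0\in U$. The result has $c^\alpha=(1-[\zeta_\alpha])y_1^\alpha$. By \eqref{eq:move} and \eqref{eq:y1}, it multiplies $L(\Theta^\alpha)$ by $[\zeta_\alpha]^{d'}$.
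\end{proof}

We now draw consequences that do not depend on $m$. Call $(\delta_i)_i$, with $\delta_i\in W_\cO(\CC)$, a \emph{tangent vector} if for every $\nu\ge1$ the tuple $(\bL_i(1+p^\nu\delta_i))_i$ modulo $p^{2\nu}$ is a specialization of $(\bL_i)_i$ modulo $p^{2\nu}$ over $\cP$. For $(\gamma,h)\in\prod_a\End(V_a)\times G_K$ and $a=a(i)$, put
$$\chi_i(\gamma,h)=[\kappa_a(h)\det\gamma_a]^{k_i}\,\Br(\gamma_a)\,\tr\rho_i(h^{-1}),$$
with $0^0=1$, and extend by $\ZZ$-linearity. Let $I\subset\ZZ[\sG]$ be the left ideal generated by the $g-1$ with $g\in G_\infty$. Let $\sG$ act on
$$M_i=V_a\otimes(\kappa_a\det)^{k_i}\otimes(\rho_i^\vee\bmod p).$$

\begin{prop}\label{prop:tan}
\mbox{}
\begin{enumerate}
\item Suppose that each triple has $k_i\ge1$ or rank one, and let $x\in I$. Then $(\chi_i(x))_i$ is a tangent vector. Moreover, modulo $p$, the tuple $(\bL_i\det(1+x\mid M_i))_i$ is a specialization of $(\bL_i)_i$ over $\cP$.
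\item Let $\varphi_a$ satisfy $[\cF:K]<r$, and take $g$ and $\upsilon$ as in \eqref{eq:y}. Suppose either that all triples have type $(a,0)$ and $(\gamma,h)\in\sG$, or that we are in case (I), $\gamma_a$ has rank one and $h\in G_K$. Put
$$\delta_i=\Br(\gamma_a\upsilon g)\tr\rho_i\bigl((hg)^{-1}\bigr)-\Br(\gamma_a\upsilon)\tr\rho_i(h^{-1})$$
for $i$ of type $(a,0)$, and $\delta_i=0$ otherwise. Then $(\delta_i)_i$ is a tangent vector.
\end{enumerate}
\end{prop}
\begin{proof}
Take $m=2\nu$. Suppose that $\wt x$ satisfies the hypotheses of Proposition \ref{prop:key}(1) and lifts $x$ term by term. By \eqref{eq:N}, \eqref{eq:shape} and Newton's identity,
$$\prod_j\det\bigl(1+p^\nu\wt x^{(i,j)}\bigr)^{n_j}=1+p^\nu\sum_jn_j\tr\wt x^{(i,j)}=1+p^\nu\chi_i(x)^{(e)}.$$
Apply Proposition \ref{prop:key}(1) to $p^\nu\wt x$, use Proposition \ref{prop:adams}, and untwist. This gives the required specialization for $\delta_i=\chi_i(x)$. It remains to construct $\wt x$.

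(1) Here all $\varepsilon^\alpha$ vanish, so any lift from Lemma \ref{lem:lift} will do. The second assertion is Proposition \ref{prop:key}(1) with $m=N=1$.

(2) The block $\wt\gamma_a$ of $\varepsilon$ has as image a free direct summand $\wt H$ lifting $H$. In $\prod_\iota\End(V_\iota)$, two elements with the same image differ by a unit on the right. So there are $\wt\epsilon_1\in\varepsilon\Gamma^\circ$ and $\wt\epsilon_2\in\wh g\varepsilon\wh g^{-1}\Gamma^\circ$ whose $a$-blocks lift $\epsilon_1$ and $\epsilon_2$. Put $\wt\upsilon=(1-\wt\epsilon_1)(1-\wt\epsilon_2)$.

Let $\alpha$ have type $(a,0)$, and put $J=\im\wt\epsilon_1^{\,\alpha}+\im\wt\epsilon_2^{\,\alpha}$. It contains the image of $(\wh g-1)^\alpha\varepsilon^\alpha$. In a suitable basis, $\wt H$ and $\wh g\wt H$ are coordinate hyperplanes. So $J$ is spanned by monomials, and it is a direct summand. It is stable under $\wt\upsilon$. Modulo $p$, the $\wt\epsilon_j^{\,\alpha}$ are commuting idempotents, so $\wt\upsilon J\subset pJ$. Hence $\wt\upsilon^m(\wh g-1)$ kills $\im\varepsilon^\alpha$.

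We take $\wt x=\wt\gamma\,\wt\upsilon^m(\wh g-1)$. Under the first hypothesis, $\wt\gamma$ is any lift of $(\gamma,h)$. Since $\upsilon$ is idempotent, this gives the stated $\delta_i$.

Under the second hypothesis, we also need $\wt\gamma^\alpha=0$ for all $\alpha$ of other types. The reduction of $\varepsilon$ has corank one on every $V_b$. Multiplying it on both sides by $\prod_b\SL(V_b)\subset\sG^\circ$ gives every tuple of matrices of corank one. A product of such tuples is an idempotent that has rank one on $V_a$ and is zero on the other $V_b$. Let $\wt\epsilon_0$ be the corresponding product of elements of $\Gamma^\circ\varepsilon\Gamma^\circ$. Then $\wt\epsilon_0^{\,m}$ vanishes on the blocks belonging to $b\ne a$, and on those with $k_i\ge1$. Choose $\wt\gamma\in\Gamma\wt\epsilon_0^{\,m}\Gamma^\circ$ lying over $\gamma_a$ and $h$.
\end{proof}

By \eqref{eq:brauer}, the assertions on tangent vectors also hold for Artin representations over $\ov\FF_q$, with $\Br\rho_i$ in place of $\tr\rho_i$. The assertion modulo $p$ applies to them directly, since only $\rho_i$ modulo $p$ is used when $m=1$.

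\begin{lem}\label{lem:crit}
Let $\bL_1,\dots,\bL_s\in W(\CC)^\times$ and $b\ge0$. Suppose that $p^b\delta$ is a tangent vector for a set of $\delta\in W(\CC)^s$ whose reductions are Zariski dense in $\CC^s$. Then, for each $j>2b$, the $j$-th coordinates of the $\bL_i$ are algebraically independent over the field generated over $\cP$ by all earlier coordinates.
\end{lem}
\begin{proof}
Take $\nu=j-b$, so that $2\nu>j$. Multiplying $\bL_i$ by $1+p^j\delta_i$ fixes its earlier coordinates. It adds $(\bL_i\delta_i\bmod p)^{p^j}$ to the $j$-th one. These increments are Zariski dense.
\end{proof}

\subsection{The proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:A}]
We are in case (II). Part (1) follows from Proposition \ref{prop:key}(2) with $m=1$, since $L_0\ne0$.

Suppose $r\ge2$ and $k\ge1$, and take $g$ with $gH\ne H$. Then $g$ is not a scalar on every $V_\iota$, so some $v\in V_\iota$ has $gv\notin\CC v$. Choose a linear form $\ell$, vanishing on the other summands, with $\ell(v)=1$ and $\ell(gv)=0$. For $\gamma\in\sG^\circ$, Proposition \ref{prop:tan}(1) with $x=\gamma(g-1)$ gives the tangent vector
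$$\delta(\gamma)=[\det\gamma]^k\bigl(c_g\Br(\gamma g)-n\Br(\gamma)\bigr),$$
where $c_g$ does not depend on $\gamma$. At $\gamma=v\otimes\ell$ the last factor equals $-n$. Since $\sG^\circ$ is dense in $\prod_\iota\End(V_\iota)$, some $\gamma\in\sG^\circ$ has $v_p(\delta(\gamma))\le v_p(n)$.

If $k=0$ and $[\cF:K]<r$, Proposition \ref{prop:tan}(2) gives the tangent vector
$$\delta(\gamma)=\Br\rho(g^{-1})\Br(\gamma\upsilon g)-n\Br(\gamma\upsilon).$$
By Lemma \ref{lem:two} and density, it is non-zero for some $\gamma\in\sG^\circ$.

In both cases $\delta(\lambda\gamma)=[\lambda]^{1+rk}\delta(\gamma)$ for $\lambda\in\CC^\times$. Lemma \ref{lem:crit} with $b=v_p(\delta(\gamma))$ proves (2), with $c=2b+1$.

In (3) we have $b=0$, so it remains to treat $L_0$. The trace of $x$ on $M_1$ is $\delta(\gamma)$ modulo $p$, which is non-zero. So $L_0$ has the infinitely many specializations $L_0\det(1+\lambda^{1+rk}x\mid M_1)$ over $\cP$. Hence it is transcendental over $\cP$.
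\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
We are in case (I). Suppose that a non-zero polynomial $\Pi$ over $W(\cP)$ vanishes at the values $\bL_i$ of distinct non-critical triples. Take $\Pi$ of least degree, and discard the variables that do not occur. As the characteristic is zero, all $c_i=\bL_i\cdot(\partial_i\Pi)(\bL)$ are non-zero. For a tangent vector $\delta$, Taylor expansion gives $p^\nu\sum_ic_i\delta_i\equiv0$ modulo $p^{2\nu}$ for all $\nu$. Hence
\begin{equation}\label{eq:lin}
\sum_ic_i\delta_i=0.
\end{equation}

Suppose that a type $(a,0)$ with $r_a\ge2$ occurs. By Proposition \ref{prop:tan}(2), Lemma \ref{lem:two} and \eqref{eq:lin}, the sum of $c_i\tr\rho_i$ over the triples of this type is zero. This contradicts the linear independence of irreducible characters.

So Proposition \ref{prop:tan}(1) applies, and $\sum_ic_i\chi_i\bigl((\gamma,h)(g-1)\bigr)=0$ for all $(\gamma,h)\in\sG$ and $g\in G_\infty$. Fix $g$ and $h$, so that $\gamma$ runs through a coset of $\sG^\circ$. For each type $(a,k)$ consider the function $[\det\gamma_a]^k\Br(\gamma_a)$. If $g$ is not scalar on $V_a$, consider also $[\det\gamma_a]^k\Br(\gamma_ag)$. Modulo $p$, these are independent matrix coefficients of the pairwise non-isomorphic irreducible representations $V_a\otimes\det^k$ of $\sG^\circ$. So all these functions are linearly independent over $\BB$.

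If $r_a\ge2$, choose $g$ non-scalar on $V_a$. Again the sum of $c_i\tr\rho_i$ over the type $(a,k)$ vanishes, so this type does not occur. If $\varphi_a=C$, we get
$$\sum_{i\text{ of type }(a,k)}c_i\tr\Bigl(\bigl([g\wt\pi/\wt\pi]^{k+1}\rho_i(g^{-1})-1\bigr)\rho_i(h^{-1})\Bigr)=0$$
for all $g$ and $h$. By the independence of matrix coefficients, each of these triples is critical. This contradiction proves the first assertion.

Now let $(C,\rho,k)$ be critical, with $n=\dim\rho$. Fix $m\geq2$, take $N>1$, and put $w=N(k+1)$. There is a single system, $\Theta=z^{-w}\Theta_\rho$. The Frobenius module $(-u)^{-w}\Theta_\rho$ over $R(\!(1/u)\!)$ corresponds to the representation $[g\wt\pi/\wt\pi]^{k+1}\rho^\vee(g)$ of $G_\infty$, which is trivial. So some $\Psi_0\in\GL_n(R(\!(1/u)\!))$ satisfies $\Psi_0=(-u)^{-w}\Theta_\rho\,\sigma\Psi_0$. Its coordinates are algebraic, since it differs from $[(-\theta)^{1/(q-1)}]^w\Psi_\rho$ by a constant matrix. Apply the last part of Theorem \ref{thm:det} to
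$$\Psi=\Psi_0\prod_{i\ge0}(1-\bt/u^{q^i})^{-w}.$$
We have $\wt\pi\in\ov K^\times\prod_{i\ge1}(1-\theta^{1-q^i})^{-1}$, and $N$-th powers in $W_m(\CC)$ are Teichm\"uller lifts. Hence $\bL^{(e)}\in[\wt\pi]^{wn}W_{\cO,m}(\ov K)$. Untwisting and letting $m$ grow gives $\bL\in[\wt\pi]^{(k+1)n}W_\cO(\ov K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Take finitely many of the triples. Each $M_i$ is an irreducible representation of $\sG$ over $\CC$, and the image of $\sG^\circ$ contains all non-zero scalars. So $M_i$ is a simple $\ZZ[\sG]$-module with commutant $\CC$.

These modules are pairwise non-isomorphic. Indeed, an isomorphism $M_i\cong M_j$ is semilinear for an automorphism $\phi$ of $\CC$. The action of the groups $\SL(V_b)$ shows that $a(i)=a(j)$. In rank at least two, the ratios of the eigenvalues of $\diag(\lambda,1,\dots,1)$ give $\phi(\lambda)\in\{\lambda,\lambda^{-1}\}$ for all $\lambda$, which forces $\phi=\mathrm{id}$. In rank one, comparing kernels gives $k_i=k_j$, as $p\nmid(k_i+1)(k_j+1)$, and again $\phi=\mathrm{id}$. A linear isomorphism gives $k_i=k_j$ and $\rho_i\cong\rho_j$.

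By the Jacobson density theorem, $\ZZ[\sG]\to\prod_i\End_{\CC}(M_i)$ is surjective. The group $G_\infty$ acts non-trivially on each $M_i$, by Lemma \ref{lem:g} or because the triple is not critical. So $I$ maps onto a product of non-zero left ideals. Each of these contains all multiples of an idempotent of rank one. Thus both $(\det(1+x\mid M_i))_i$ and $(\tr(x\mid M_i))_i$ take all values as $x$ runs through $I$. By Proposition \ref{prop:tan}(1), the initial coordinates are algebraically independent over $\cP$. Lemma \ref{lem:crit} with $b=0$ handles all later ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Put $G=\Gal(E/K)$ and $\cO=W(\FF_q)[G]$, and let $\rho:G_K\to\cO^\times$ be the tautological character. The partial values are the coefficients of $\bL(\varphi^\vee,\rho,k)$ modulo $p$, which is a unit of $\CC[G]$. Take finitely many $k\ge1$. By the previous proof, $\ZZ[\sG^\circ]$ maps onto $\prod_k\End(V\otimes\det^k)$. So $\ZZ[\sG]$ maps onto $\prod_k\Mat_r(\CC[G])$.

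Take $g$, $v$ and $\ell$ as in the proof of Theorem \ref{thm:A}. For arbitrary $\lambda_k\in\CC[G]$, some $x\in I$ acts on the $k$-th factor as $\lambda_k(v\otimes\ell)(g-1)$. There $\det(1+x)=1-\lambda_k$. By Proposition \ref{prop:tan}(1), every tuple of elements of $\CC[G]$ is a specialization of our values over $\cP$.
\end{proof}

\subsection{Further directions}
Three questions are not settled here. The first is Theorem \ref{thm:A}(2) for $k=0$ and $[\cF:K]=r\geq2$. There $V_{\rm id}$ is a line, Lemma \ref{lem:two} is unavailable, and we expect exceptions analogous to the critical triples. The second is the least value of $c$ in Theorem \ref{thm:A}(2), in particular for $k=0$, where the tangent vectors we construct vanish modulo $p$. The third is the extension to Drinfeld modules over a finite extension of $K$, the setting of \cite[Conjecture 1.3]{Ye26b}.

\end{document}
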